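\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{conj}[teo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exam}[teo]{Example}
\newtheorem{rem}[teo]{Remark}
\newtheorem{nota}[teo]{Notation}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Ga}{\Gamma}
\newcommand{\Gan}{\Gamma^{(n)}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\jet}{jet}

\begin{document}

\title{Yasuda's conjecture on the higher Nash blowup beyond toric curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T. Yasuda conjectured a formula for the semigroup of the Nash blowup of order $n$ of a formal curve. We classify the plane branches that satisfy this conjecture. We prove that a plane branch satisfies it for every $n$ as soon as it does for $n=1,2,3$, and that all its higher Nash blowups are then toric. We also extend the formula for toric curves to prime characteristic. Finally, we show that for curves of arbitrary embedding dimension, any finite set can be the set of orders at which the conjecture fails.
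\end{abstract}

\section*{Introduction}

The Nash blowup of order $n$ of a variety parametrizes the $n$-th infinitesimal neighborhoods of its non-singular points, together with their limits (\cite{OZ,Y1}). For a formal curve in characteristic zero, T. Yasuda showed that the semigroup of the curve decides whether this blowup is non-singular (\cite{Y1}). He then conjectured that it determines the whole semigroup of the blowup, by an explicit formula (\cite{Y2}).

E. Ch\'avez-Mart\'inez, D. Duarte and A. Giles Flores proved the conjecture for toric curves. They also showed that it fails at order $n$ for the plane branch $(t^4,t^{4n+2}+t^{4n+3})$ (\cite{CDG}). For $n=1$, the blowup of a plane branch is its conormal curve, and A. Ara\'ujo and O. Neto had observed that the semigroup of the conormal varies within a topological class (\cite{AN}). These results leave open the question of which curves satisfy the conjecture.

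We answer this question for plane branches. Our main result, theorem \ref{main}, says that a plane branch satisfies the conjecture at all orders if and only if it does at orders $1$, $2$ and $3$. This happens exactly when each of its higher Nash blowups is isomorphic to that of the toric curve with the same semigroup. None of the three orders can be omitted. These branches have one Puiseux pair but need not be toric, and theorem \ref{classification} parametrizes them. As a consequence, the conjecture holds throughout a topological class of singular plane branches only in multiplicity two and in nine further classes.

Our proofs use a presentation of the blowup by quotients of Wronskians. It gives a sufficient condition for the conjecture in any embedding dimension, which contains the toric theorem of \cite{CDG}. It also gives the semigroup of every higher Nash blowup of a toric curve in prime characteristic. For $n=1$, that semigroup is known from the work of D. Duarte, J. Jeffries and L. N\'u\~nez-Betancourt (\cite{DJN}); see \cite{DN} for higher orders and normal toric varieties.

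We do not classify the curves of arbitrary embedding dimension that satisfy the conjecture. We do prove that no finite list of orders can test it for all of them: every finite set of positive integers is the exact set of orders at which it fails for some curve.

Section 1 contains the presentation by Wronskians and the sufficient condition. In section 2 we study the first three Nash blowups of a plane branch, and in section 3 we prove the classification. Section 4 treats toric curves in prime characteristic. The curves with prescribed orders of failure are constructed in section 5.

\medskip
\noindent\textbf{Convention: }The field $\K$ is algebraically closed. It has characteristic zero, except in lemma \ref{chart} and section \ref{s. prime}. The set $\N$ contains $0$.

\section{Wronskians and the higher Nash blowup of a formal curve}

In this section we find generators for the ring of the higher Nash blowup and deduce a sufficient condition for Yasuda's conjecture.

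\begin{nota}
We fix the following notation.
\begin{itemize}
\item For $V\subset\K[[t]]$, $v(V)$ is the set of orders of the non-zero elements of $V$. A \textit{parameter} is a series of order one. We put $D=t\frac{\dd}{\dd t}$. Integrals are taken with zero constant term.
\item A \textit{formal curve} is $X=\Spec R$, where $R\subset\K[[t]]$ is a subalgebra containing $t^c\K[[t]]$ for some $c$. Its semigroup is $\Ga=v(R)=\{0=s_0<s_1<\cdots\}$.
\item For $E\subset\N$, $\K[[E]]$ is the space of series $\sum_{i\in E}\lambda_it^i$. We write $\K[[E]]_\tau$ when another parameter $\tau$ is used. The toric curve of $\Ga$ is $X_\Ga=\Spec\K[[\Ga]]$.
\item $\Gan$ is the submonoid of $\N$ generated by the differences $s_m-s_l$ with $l\leq n<m$. It contains $\Ga$, since $s=(s_n+s)-s_n$.
\end{itemize}
\end{nota}

\begin{conj}\cite[Conjecture 5.6]{Y2}\label{conj}
For every $n\geq1$, the semigroup of $Nash_n(X)$ is $\Gan$.
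\end{conj}

We denote by $(Y_n)$ this assertion for a given $X$ and a given $n$. Two elementary facts will be used often.
\begin{itemize}
\item[(F1)] Let $V\subset\K[[t]]$ be a closed subspace, and choose an element of $V$ of each order in $v(V)$. Every $f\in V$ is a convergent linear combination of the chosen elements of order at least $\ord f$. In particular, nested closed subspaces with the same orders coincide.
\item[(F2)] Let $G\subset\N$ be a submonoid. Then $\K[[G]]$ is a local ring, stable under $D$, which contains the roots of its units. If $\tau\in t\K[[G]]$ is a parameter, then $\tau^m\K[[G]]_\tau=t^m\K[[G]]$ for all $m$, by (F1).
\end{itemize}

\subsection{Generators of the higher Nash blowup}

Fix $n\geq1$ and consider the ring homomorphism
$$\jet:\K[[t]]\longrightarrow\K((t))[T]/(T^{n+1}),\qquad f\mapsto f(t+T).$$
The Wronskian $W(h_0,\ldots,h_n)$ is the determinant of $\jet(h_0),\ldots,\jet(h_n)$ in the basis $1,T,\ldots,T^n$. Modulo torsion, the module of principal parts of order $n$ of $R$ is the $R$-span of $\jet(R)$. By a result of A. Oneto and E. Zatini (\cite{OZ}; see \cite[Sections 1.4 and 1.5]{Y1}), $Nash_n(X)$ is the blowup of the fractional ideal given by the $(n+1)$-th exterior power of this module. That ideal is generated by the Wronskians of elements of $R$.

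\begin{lem}\label{chart}
Let $\K$ have any characteristic. Let $h_0,\ldots,h_n\in R$ have non-zero Wronskian, and define $c_l(f)\in\K((t))$ by $\jet(f)=\sum_{l=0}^nc_l(f)\jet(h_l)$. Assume that $c_l(f)\in\K[[t]]$ for all $l$ and all $f\in R$. Then $Nash_n(X)=\Spec R_n$, where
$$R_n=R[\,c_l(f)\mid f\in R,\ 0\leq l\leq n\,].$$
\end{lem}
\begin{proof}
Let $W_0=W(h_0,\ldots,h_n)$. By Cramer's rule, $c_l(f)W_0$ is the Wronskian obtained by replacing $h_l$ with $f$. Conversely, $W(g_0,\ldots,g_n)/W_0=\det(c_l(g_i))$. Thus $\Spec R_n$ is the chart of the blowup defined by $W_0$. Since $R_n\subset\K[[t]]$, this chart is finite over $X$. It is therefore both open and closed in the blowup, which is irreducible.
\end{proof}

Choose $f_i=t^{s_i}+\cdots\in R$ for each $i$, with $f_0=1$. We take $h_l=f_l$ and put $c_{m,l}=c_l(f_m)$ for $l\leq n<m$.

\begin{pro}\label{generators}
Lemma \ref{chart} applies to $f_0,\ldots,f_n$, and the following hold.
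\begin{itemize}
\item[(i)] $\ord c_{m,l}=s_m-s_l$, and the leading coefficient of $c_{m,l}$ depends only on $\Ga$. In particular, $\Gan\subset v(R_n)$.
\item[(ii)] $R_n$ is the closed subalgebra generated by the $c_{m,l}$.
\item[(iii)] $v(R_n)$ and $\Gan$ have the same elements below
$$\mu=\min\{2(s_{n+1}-s_n),\ s_{n+1}-s_{n-1}\}.$$
\end{itemize}
\end{pro}
\begin{proof}
Up to a factor independent of the $g_i$, $W(g_0,\ldots,g_n)$ equals $\det(D^jg_i)$. If $g_i=t^{e_i}+\cdots$ with distinct $e_i$, then
\begin{equation}\label{vandermonde}
\det(D^jg_i)=\prod_{i<j}(e_j-e_i)\;t^{e_0+\cdots+e_n}+\cdots.
\end{equation}
Cramer's rule gives the order and the leading coefficient of $c_{m,l}$. Each $c_l$ is linear and continuous, so $c_l(R)$ lies in the closed span $V\subset\K[[t]]$ of $1$ and the $c_{m,l}$. Hence the lemma applies and (i) holds.

For $f\in R$, the trace of multiplication by $\jet(f)$ is $(n+1)f=\sum_lc_l(ff_l)$. So $R\subset V$, which proves (ii).

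The $c_{m,l}$ with $l<n$, and all products of two generators, have order at least $\mu$. Modulo $t^\mu$, the ring $R_n$ is thus spanned by $1$ and the $c_{m,n}$. These have distinct orders, and (iii) follows.
\end{proof}

\subsection{A sufficient condition for the conjecture}

Let $M_n=\Gan\setminus\{0\}$ and $H_n=\{h\in\N\mid h+M_n\subset M_n\}$. The set $H_n$ is a monoid containing $\Gan$.

\begin{teo}\label{criterion}
Suppose that the $f_i$ can be chosen with $f_i\in t^{s_i}\K[[H_n]]$ for all $i$. Then $R_n=\K[[\Gan]]$. In particular, $X$ satisfies $(Y_n)$.
\end{teo}
\begin{proof}
By (\ref{vandermonde}) and (F2), each determinant $\det(D^jf_{i_r})$ with distinct indices is a power of $t$ times a unit of $\K[[H_n]]$. Therefore $c_{m,l}\in t^{s_m-s_l}\K[[H_n]]\subset\K[[M_n]]$. Proposition \ref{generators} gives $R_n\subset\K[[\Gan]]$ and $\Gan\subset v(R_n)$. We conclude by (F1).
\end{proof}

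Taking $f_i=t^{s_i}$ we recover the theorem of \cite[Section 4]{CDG}:
\begin{equation}\label{toric}
Nash_n(X_\Ga)=\Spec\K[[\Gan]].
\end{equation}

\section{The first three Nash blowups of a plane branch}

In this section and the next, $X$ is a singular plane branch. We write $R=\K[[x,y]]$, with $\ord x=a<b=\ord y$ and $a\nmid b$. The branch has one Puiseux pair if and only if $\gcd(a,b)=1$. In that case $\Ga=\langle a,b\rangle$, and the $f_i$ can be taken to be constant multiples of monomials in $x,y$.

\begin{nota}
Primes on series denote derivatives with respect to $x$. We put $z=y'$ and
$$d=b-a,\qquad \Lambda=\langle a,d\rangle,\qquad \alpha=2a-b,\qquad\gamma=3a-b.$$
For $j\in\Z$, let $g_j=a+jd$ and $\delta_j=jd-a$. Thus $\ord z=d$, $g_{-1}=\alpha$ and $g_1=b$.
\end{nota}

\begin{lem}\label{low}
\begin{itemize}
\item[(i)] If $na<b$, then $R_n=\K[[x,y,y',\ldots,y^{(n)}]]$.
\item[(ii)] If $b<2a$, then $R_2=\K[[x,y,u,uz,uz^2,uz^3]]$, where $u=1/y''$.
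\item[(iii)] If $b<3a$ and $\gcd(a,b)=1$, then $R_3=\K[[x,y,1/y''',w,q,w\rho,\rho^2]]$, where
$$w=y''/y''',\qquad \rho=(y'')^2/y''',\qquad q=z-\tfrac32\rho.$$
These seven generators have orders $a,b,\gamma,a,d,b,2d$.
\end{itemize}
Moreover, suppose $\gcd(a,b)=1$. Then $\Ga^{(1)}=\Lambda$; if $b<2a$, then $\Ga^{(2)}=\langle g_{-1},g_0,g_1,g_2\rangle$; and if $b<3a$, then $\Ga^{(3)}=\langle\gamma,a,d\rangle$.
\end{lem}
\begin{proof}
Let $\xi=\jet(x)-x$ and $\eta=\jet(y)-y$. Then $\xi^{n+1}=0$, $\eta=\sum_{i\geq1}y^{(i)}\xi^i/i!$, and the $R$-span of $\jet(R)$ is $R[\xi,\eta]$. In the three cases, the $R$-span of $\jet(f_0),\ldots,\jet(f_n)$ has basis
$$\{1,\xi,\ldots,\xi^n\},\qquad\{1,\xi,\eta\},\qquad\{1,\xi,\xi^2,\eta\},$$
respectively. So $R_n$ is generated over $R$ by the entries of the matrices of multiplication by $\xi$ and $\eta$ in this basis. This proves (i). For (ii), we have $\xi^2=2u(\eta-z\xi)$, $\xi\eta=z\xi^2$ and $\eta^2=z^2\xi^2$. For (iii), we have
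\begin{align*}
\xi^3&=(6/y''')(\eta-z\xi)-3w\xi^2,\\
\xi\eta&=3w(\eta-z\xi)+q\xi^2,\\
\eta^2&=6wz(\eta-z\xi)+(q^2-\tfrac94\rho^2)\xi^2,
\end{align*}
and $\xi^2\eta=\xi\cdot\xi\eta$ contributes nothing new. The statement follows from
$$z/y'''=q/y'''+\tfrac32w^2,\qquad wz=wq+\tfrac32w\rho,\qquad wz^2=wq^2+3qw\rho+\tfrac94w\rho^2.$$
The series $\rho/z$ has constant term $d/(d-a)\neq2/3$, so $\ord q=d$. The other orders are immediate. For the last assertion, apply (i)--(iii) to $X_\Ga$ and use (\ref{toric}).
\end{proof}

\subsection{Order one}

We begin by extending the counterexamples of \cite[Section 5]{CDG} to all branches with more than one Puiseux pair.

\begin{pro}\label{two pairs}
If $e=\gcd(a,b)>1$, then $(Y_n)$ fails for every $n\geq1$ with $na<b$. In particular, $(Y_1)$ fails.
\end{pro}
\begin{proof}
Take $x=t^a$. We recall a classical computation (see \cite{Z2}). Let $h$ have order $m>0$ with $\gcd(a,m)=e$, and let $m+\delta$ be its first exponent not divisible by $e$. Then the least element of $v(\K[[x,h]])$ not divisible by $e$ is $am/e+\delta$. Indeed, let $P$ be the minimal polynomial over $\K[[x]]$ of the part of $h$ of degree less than $m+\delta$. It has degree $a/e$, and factoring it gives $\ord P(h)=(m+\delta)+(a/e-1)m$. Every element of $\K[[x,h]]$ is a multiple of $P(h)$ plus a sum $\sum_{j<a/e}P_j(x)h^j$. The non-zero terms of this sum have distinct orders, all divisible by $e$.

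Now let $b+\delta$ be the first exponent of $y$ not divisible by $e$. Taking $h=y$, we see that the elements of $\Gan$ not divisible by $e$ are at least $ab/e+\delta-na$. Taking $h=y^{(n)}$, which has order $b-na$ and the same $\delta$, we get $a(b-na)/e+\delta\in v(R_n)$. This number is not divisible by $e$, and it is smaller than the previous bound because $a/e\geq2$.
\end{proof}

For the rest of this section we assume $\gcd(a,b)=1$.

\begin{defi}
A \textit{normal parametrization} is one of the form
$$x=t^a+\sum_{i>a}x_it^i,\qquad y=\int t^d\,\dd x=\frac abt^b+\sum_{i>a}\frac{i\,x_i}{i+d}\,t^{i+d}.$$
\end{defi}

Every branch has one: choose $t$ with $z=t^d$, and multiply $x$ and $y$ by a common constant. The next proof constructs an Euler derivation, in the spirit of the criteria for quasi-homogeneity of O. Zariski and K. Saito (\cite{Z1,S}).

\begin{pro}\label{order one}
$X$ satisfies $(Y_1)$ if and only if it has a normal parametrization with $x\in\K[[\Lambda]]$. For such a parametrization, $R_1=\K[[\Lambda]]$.
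\end{pro}
\begin{proof}
If $z=t^d$ and $x\in\K[[\Lambda]]$, then $y\in\K[[\Lambda]]$, so $R_1=\K[[x,y,z]]=\K[[\Lambda]]$.

Conversely, assume $(Y_1)$. By (F1), $R_1=\K[[x,z]]$ and $y=F(x,z)$, where $F$ is the sum of $\kappa xz$, $\kappa\neq0$, and monomials of order greater than $b$. Let $F_1,F_2\in R_1$ be the partial derivatives of $F$ evaluated at $(x,z)$. Then $z=F_1+F_2z'$. The derivation $\theta=F_2\frac{\dd}{\dd x}$ sends $x$ to $F_2$ and $z$ to $z-F_1$, so it preserves $R_1$.

Since $F_2=\kappa x+O(t^{a+1})$, we have $\theta=(\kappa/a+O(t))D$. Solving term by term, we find a parameter $\tau$ with $\theta\tau=(\kappa/a)\tau$. The powers of $\tau$ are eigenvectors of $\theta$ with distinct eigenvalues. Hence $R_1=\K[[\Lambda]]_\tau$.

By (F1) again, $z=\psi(x)+\tau^dU$, where $U$ is a unit of $R_1$ and $\ord\psi(x)>d$. Replace $y$ by $y-\int\psi(x)\,\dd x$ and take $t=\tau U^{1/d}$. Then $z=t^d$, and $R_1=\K[[\Lambda]]$ by (F2). It remains to rescale $x$ and $y$.
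\end{proof}

\subsection{Order two}

\begin{pro}\label{order two}
Assume $b<2a$, and let $\Delta=\{\delta>0\mid a+\delta,\ b+\delta\in\Ga^{(2)}\}$. Prescribe the coefficients $x_{a+\delta}$, $\delta\in\Delta$, arbitrarily. There is exactly one choice of the other coefficients for which the normal parametrization satisfies $(Y_2)$. For this choice:
\begin{itemize}
\item[(i)] $R_2=\K[[\Ga^{(2)}]]_\tau$ for some parameter $\tau$.
\item[(ii)] $x\in t^a\K[[G]]$ for every monoid $G\subset\N$ containing $\{\delta\in\Delta\mid x_{a+\delta}\neq0\}$.
\end{itemize}
\end{pro}
\begin{proof}
\textit{Step I: }Every $\delta\in\Delta$ is of one of the following types:
\begin{equation}\label{types}
\text{(A) }\delta\in H_2,\qquad\text{(B) }\delta=rg_{-1}-d,\ r\geq1,\qquad\text{(C) }\delta=rg_2+d,\ r\geq0.
\end{equation}
Indeed, if $\delta\notin H_2$, then $(a+\delta)-d$ or $(b+\delta)+d$ is not in $\Ga^{(2)}$. In the first case, an expression of $a+\delta$ as a sum of generators can only involve $g_{-1}$, which gives (B). In the second, an expression of $b+\delta$ can only involve $g_2$, which gives (C).

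\smallskip
\noindent\textit{Step II: }A pair of series $(u,z)$ of orders $\alpha,d$ defines a branch $x=\int u\,\dd z$, $y=\int uz\,\dd z$, with $y'=z$ and $y''=1/u$. Let $\tau$ be a parameter and $\partial=\tau\frac{\dd}{\dd\tau}$. We call the pair \textit{good for} $\tau$ if
$$u,\ uz,\ uz^2,\ uz^3,\ u\,\partial z,\ uz\,\partial z\ \in\ \K[[M_2]]_\tau.$$
In that case $x,y\in\K[[M_2]]_\tau$, and (i) holds by lemma \ref{low}.

Given a good pair, $\delta\in\Delta$ and $\ep\in\K$, we define a new pair according to the type of $\delta$:
\begin{align*}
&\text{(A)}\quad(\tilde u,\tilde z)=(u,\ z(1+\ep\tau^\delta)),\\
&\text{(B)}\quad(\tilde u,\tilde z)=(u,\ z+\ep u^r),\\
&\text{(C)}\quad(\tilde u,\tilde z)=(uh^3,\ z/h),\quad\text{where } h=1+\phi z,\ \ \phi=\ep(uz^3)^r.
\end{align*}
The new pair is again good for $\tau$. Indeed, each of its six series is a combination of the six old ones with coefficients in $\K[[H_2]]_\tau$. For (A) and (B) this is seen by expanding. For (C) it follows from
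$$\tilde u\tilde z^j=uz^jh^{3-j},\qquad\tilde u\,\partial\tilde z=uh(\partial z-z^2\partial\phi),\qquad\tilde u\tilde z\,\partial\tilde z=uz(\partial z-z^2\partial\phi).$$

\smallskip
\noindent\textit{Step III: }We prove existence. Normal parametrizations correspond to the pairs $(u,t^d)$ with $u=Dx/(d\,t^d)$. So prescribing $x_{a+\delta}$ amounts to prescribing the coefficient of $t^{\alpha+\delta}$ in $u$.

Suppose that $(u,t^d)$ is good for $\tau$, and apply Step II. We have $\tilde u/u=1+\ep_1t^\delta+\cdots$ and $\tilde z/z=1+\ep_2t^\delta+\cdots$. Here $(\ep_1,\ep_2)$ is an arbitrary multiple of $(0,1)$ in types (A) and (B), and of $(3,-1)$ in type (C). Let $\sigma$ be the automorphism of $\K[[t]]$ sending $t(\tilde z/z)^{1/d}$ to $t$. Then $(\sigma\tilde u,t^d)$ is good for $\sigma\tau=\tau(1+O(t^\delta))$, and
\begin{equation}\label{move}
\sigma\tilde u=u\big(1+(\ep_1-\alpha\ep_2/d)\,t^\delta+O(t^{\delta+1})\big).
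\end{equation}
Thus we can give any value to $x_{a+\delta}$ without changing the earlier coefficients.

Start with $u=(a/d)t^\alpha$ and $\tau=t$, and do this for each $\delta\in\Delta$ in increasing order. Both $u$ and $\tau$ converge, and the limit pair is good. This gives a solution satisfying (i).

It also satisfies (ii), because the conditions $u\in t^\alpha\K[[G]]$ and $\tau\in t\K[[G]]$ persist throughout. If $\delta\in G$, they are preserved by (F2). If $\delta\notin G$, both the current and the prescribed value of $x_{a+\delta}$ are zero, so nothing is changed.

\smallskip
\noindent\textit{Step IV: }We prove uniqueness. For the solution just constructed, (F1) gives
$$x=\tfrac da\,uz+P(u,uz,uz^2,uz^3),\qquad y=\tfrac db\,uz^2+Q(u,uz,uz^2,uz^3),$$
where the monomials of $P$ and $Q$ have orders greater than $a$ and $b$, respectively. Let $(\bar x,\bar y)$ be another normal parametrization satisfying $(Y_2)$, with $\bar x-x=\ep t^{a+\delta}+\cdots$ and $\ep\neq0$. Let $\bar u$ be the corresponding series. Then
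\begin{align*}
\bar x-\tfrac da\,\bar uz-P(\bar u,\ldots,\bar uz^3)&=-\tfrac{\ep\delta}{a}\,t^{a+\delta}+\cdots,\\
\bar y-\tfrac db\,\bar uz^2-Q(\bar u,\ldots,\bar uz^3)&=-\tfrac{\ep\delta(a+\delta)}{b(b+\delta)}\,t^{b+\delta}+\cdots.
\end{align*}
Both series lie in the ring of the second Nash blowup of $(\bar x,\bar y)$. Hence $\delta\in\Delta$, and the two parametrizations differ in a prescribed coefficient.
\end{proof}

\subsection{Order three}

Consider a normal parametrization with $x\in\K[[\Lambda]]$. Let $k$ be the least integer with $kd>a$ and $x_{kd}\neq0$, and put $G_k=\Lambda+\N\delta_k$. If there is no such integer, put $k=\infty$ and $G_k=\Lambda$. Every element of $\Lambda$ is a multiple of $d$ or lies in $a+\Lambda$. Therefore
\begin{equation}\label{Gk}
x\in t^a\K[[G_k]],\qquad y\in t^b\K[[G_k]].
\end{equation}
In particular, theorem \ref{criterion} applies at every order $n$ such that $G_k\subset H_n$.

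\begin{pro}\label{order three}
Assume $b<3a$. A normal parametrization with $x\in\K[[\Lambda]]$ satisfies $(Y_3)$ if and only if
\begin{equation}\label{bound}
\gamma\leq\min\{2k+3,\ 4k-1\}.
\end{equation}
In that case $R_3=\K[[\Ga^{(3)}]]_\tau$ for some parameter $\tau$.
\end{pro}
\begin{proof}
Write $S=\Ga^{(3)}$. If $k=\infty$, then $G_k\subset S$ and we are done. Let $k$ be finite and $\delta=\delta_k$. Since $\gamma=2a-d$,
\begin{equation}\label{S3}
S=\{ia+jd\mid i,j\in\Z,\ i\geq0,\ i+2j\geq0\}.
\end{equation}
The integer representations of $\delta_j$ are $(md-1)a+(j-ma)d$, for $m\in\Z$. It follows that
\begin{equation}\label{member}
\delta_j\in S\iff\gamma\leq2j-1.
\end{equation}
Let $L=Dy''/y''=d-D^2x/Dx$. Then
\begin{equation}\label{L}
w=Dx/L,\qquad\rho=d\,t^d/L,\qquad q/\rho=L/d-3/2.
\end{equation}
The following four cases cover all possibilities, and (\ref{bound}) holds exactly in the first two.

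\smallskip
\noindent\textbf{Case I:} $\gamma\leq2k+1$. The numbers $\delta+a=kd$, $\delta+\gamma=a+(k-1)d$ and $\delta+d=\delta_{k+1}$ lie in $M_3$. So $G_k\subset H_3$, and theorem \ref{criterion} applies.

\smallskip
\noindent\textbf{Case II:} $2k+1<\gamma\leq2k+3$ and $k\geq2$. Here $d\geq2$, since $d=1$ would give $k>a$ and $\gamma=2a-1$. Let $I=\{a,\gamma,2d\}+S$, so that $M_3=I\cup\{d\}$. The numbers $\delta+a$, $\delta+\gamma$ and $\delta+2d=\delta_{k+2}$ lie in $S$ and exceed $d$. Hence $I+G_k\subset I$. Moreover,
$$d+2\delta=(d-2)a+(2k+1-a)d$$
lies in $I$, by (\ref{S3}) and $\gamma\leq4k$. Hence $d+G_k\subset S\cup\{d+\delta\}$.

By (\ref{Gk}), each generator in lemma \ref{low} (iii) lies in $t^m\K[[G_k]]$, where $m$ is its order. By (F2), the same is true in the parameter $\tau=t(1+\lambda t^\delta)$. Choose $\lambda\in\K$ so that $q$ has no term in $\tau^{d+\delta}$. The other six generators have their orders in $I$. Thus all seven lie in $\K[[S]]_\tau$, and $R_3=\K[[S]]_\tau$.

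\smallskip
\noindent\textbf{Case III:} $\gamma>2k+3$. Let $A=\K[[\Lambda]]$. We have $x=t^a(U+x_{kd}t^\delta+O(t^{\delta+1}))$, where $U\in A$ and $U(0)=1$. Consequently,
$$L=L_0-\tfrac{\delta(a+\delta)}{a}\,x_{kd}\,t^\delta+O(t^{\delta+1}),\qquad L_0\in A.$$
By (\ref{L}), $q^2/\rho^2=C+\kappa t^\delta+O(t^{\delta+1})$, with $C\in A$ and $\kappa\neq0$.

Modulo $t^{\delta+1}$, the series $x$ and $q$ agree with $t^aU$ and $t^d(1-3d/(2L_0))$. These two elements of $A$ have orders $a$ and $d$, so they generate $A$ topologically. Hence some $\bar C\in\K[[x,q]]$ agrees with $C$ modulo $t^{\delta+1}$. The element $q^2-\bar C\rho^2\in R_3$ has order $2d+\delta=\delta_{k+2}$. By (\ref{member}), this is not in $S$.

\smallskip
\noindent\textbf{Case IV:} $k=1$ and $\gamma>3$. Now $\delta=d-a<a$ and $G_1=\langle a,\delta\rangle$. Let $\ep=x_d\neq0$. Suppose first that $x=t^a+\ep t^d$. Then $L=a\delta t^a/Dx$, and (\ref{L}) gives
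$$\delta\rho=d\,t^d+\tfrac{\ep d^2}{a}\,t^{d+\delta},\qquad\delta w-ax=\ep\delta(\rho+z).$$
Since $q=z-\frac32\rho$, the linear span of $x,w,q$ contains $z$ and $\rho$. It therefore contains $t^{d+\delta}$.

In general, $x$ differs from $t^a+\ep t^d$ by an element of $t^{2a}\K[[G_1]]$. By (\ref{L}), this changes $w$ and $q$ by elements of the same space. Each such element is a constant multiple of $x^2$ modulo $t^{2a+\delta}$. Since $2a+\delta>d+\delta$, the ring $R_3$ contains an element of order $d+\delta=\delta_2$. By (\ref{member}), this is not in $S$.
\end{proof}

\section{The plane branches that satisfy the conjecture}

In this section we show that the orders $n\geq4$ impose no further conditions. We then combine the three conditions of the previous section.

\subsection{Reduction to three orders}

\begin{teo}\label{main}
Let $X$ be a singular plane branch with semigroup $\Ga$. The following are equivalent.
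\begin{itemize}
\item[(a)] $X$ satisfies $(Y_n)$ for every $n\geq1$.
\item[(b)] $X$ satisfies $(Y_1)$, $(Y_2)$ and $(Y_3)$.
\item[(c)] $Nash_n(X)\cong Nash_n(X_\Ga)$ for every $n\geq1$.
\end{itemize}
These conditions imply that $X$ has one Puiseux pair.
\end{teo}
\begin{proof}
By (\ref{toric}), (c) implies (a), and (a) implies (b). Assume (b). Proposition \ref{two pairs} gives $\gcd(a,b)=1$. By proposition \ref{order one}, we can take a normal parametrization with $x\in\K[[\Lambda]]$, and we define $k$ as before. Fix $n\geq1$. We show that $R_n=\K[[\Gan]]_\tau$ for some $\tau$.

Give $(i,j)\in\N^2$ the weight $ia+jb$, and let $B$ be the set of points of weight at most $s_n$. The generators of $\Gan$ are the weights of the vectors $Q-P$, with $P\in B$ and $Q\in\N^2\setminus B$. Let $r_j$ be the number of points of $B$ with second coordinate $j$. Since $b>a$, we have $r_0>r_1>\cdots>r_J>r_{J+1}=0$ for some $J$. Put $\ell_j=r_j-r_{j+1}\geq1$. The pairs $P=(r_j-1,j)$, $Q=(r_{j+1},j+1)$ and $P=(r_{j+1}-1,j+1)$, $Q=(r_j,j)$ show that
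\begin{equation}\label{steps}
b-(\ell_j-1)a\in M_n\ \ (j\leq J),\qquad(\ell_j+1)a-b\in M_n\ \ (j<J).
\end{equation}

\noindent\textbf{Case I:} Some $\ell_j\geq3$. By (\ref{steps}), $\delta_1=b-2a\in M_n$. Thus $G_k\subset\langle a,\delta_1\rangle\subset H_n$, and theorem \ref{criterion} applies. Only $(Y_1)$ was used here.

\smallskip
\noindent\textbf{Case II:} Every $\ell_j=1$. Then $B=\{i+j\leq J\}$ with $J\geq1$, and $b<2a$ by (\ref{steps}). If $J=1$, then $n=2$ and proposition \ref{order two} applies. Let $J\geq2$. Every generator of $\Gan$ is the sum of an element of $\Ga$ and the weight of some $Q-P$, with $P$ on the line $i+j=J$ and $Q$ on the line $i+j=J+1$. Therefore
$$\Gan=\langle g_{-J},\ldots,g_{J+1}\rangle.$$

We claim that $\Delta\setminus\{d\}\subset H_n$. We go through the types in (\ref{types}). In type (B), $\delta=(r-1)g_{-1}+g_{-2}\in\Gan$. In type (C) with $r\geq1$, $\delta=(r-1)g_2+g_3\in\Gan$. In type (A), we already know that $\delta+g_j\in M_2\subset M_n$ for $-1\leq j\leq2$. Write $\delta+g_{-1}=g_i+s$, with $-1\leq i\leq2$ and $s\in\Ga^{(2)}$. Then $\delta+g_j=g_{i+j+1}+s\in M_n$ for $-J\leq j\leq-1$. Likewise, writing $\delta+g_2=g_i+s$ gives $\delta+g_j=g_{i+j-2}+s\in M_n$ for $2\leq j\leq J+1$. This proves the claim.

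Replacing $x$ by $x+\ep y$ does not change $R$, and it transforms $(u,z)$ into $(u(1+\ep z)^3,z/(1+\ep z))$. This is the operation (C) with $r=0$. By (\ref{move}), $X$ has a normal parametrization, possibly different from the first one, with $x_{a+d}=0$. For this parametrization, proposition \ref{order two} (ii) gives $x\in t^a\K[[H_n]]$, and so $y\in t^b\K[[H_n]]$. Theorem \ref{criterion} applies.

\smallskip
In the remaining cases $\max_j\ell_j=2$, so $\Lambda\subset\Gan$ by (\ref{steps}). If $J=0$, then $n=1$ and proposition \ref{order one} applies. If $k=\infty$, then $G_k\subset H_n$. So let $J\geq1$ and $k<\infty$. Then $b<3a$ by (\ref{steps}), and (\ref{bound}) holds by $(Y_3)$. Proposition \ref{order three} covers $n=3$. For $n\neq3$ we show that $\delta_k\in H_n$, which is enough.

\smallskip
\noindent\textbf{Case III:} $\ell_j=1$ for some $j<J$. By (\ref{steps}), $\alpha\in M_n$. So $\Gan$ contains $\langle\alpha,d\rangle$, and hence every integer greater than $\alpha d-\alpha-d=\delta_\alpha$. It suffices to see that $k\geq\alpha$. If $d=1$, then $k>a>\alpha$. If $d\geq2$, it follows from $2k+3\geq\gamma=2\alpha+d$.

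\smallskip
\noindent\textbf{Case IV:} $\ell_j=2$ for all $j<J$. Then $B=\{i+2j\leq N\}$, where $J=\lfloor N/2\rfloor$. The value $N=2$ corresponds to $n=3$, so $N\geq3$. Taking $P=(N,0)$ and $Q=(N-3,2)$ gives $\delta_2\in M_n$. Hence $\delta_k\in\Gan$ if $k\geq2$.

Finally, let $k=1$ and $\delta=\delta_1>0$. By (\ref{bound}), $a-\delta=\gamma\leq3$. The weight of $(i,j)$ is $(i+2j)a+j\delta$. Put $\omega=a-J\delta\leq3$. Taking $P=(N-2J,J)$ and $Q=(N+1-2j,j)$ for $j=0,1,2$ gives $\omega,\omega+\delta,\omega+2\delta\in M_n$. Reducing $j$ modulo $\omega$, we deduce that $M_n$ contains
$$\{r\omega+j\delta\mid r\geq1,\ j\geq0\}.$$
Every generator of $\Gan$ is of the form $ra+j\delta$ with $r\geq1$ and $j\geq-J$, so it belongs to this set. Thus the set equals $M_n$, and $\delta\in H_n$.
\end{proof}

\begin{exam}
Each of the three conditions in (b) can fail while the other two hold.
\begin{itemize}
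\item[(i)] For $(x,y)=(t^3,t^{10}+t^{11})$, the series $10y-3xz$ has order $11\notin\langle3,7\rangle$, so $(Y_1)$ fails. The ring $\K[[x,y'']]$ has semigroup $\langle3,4\rangle$, so it contains $y$ and $y'$, and $(Y_2)$ holds. Also $\Ga^{(3)}=\N$.
\item[(ii)] For $x=t^6+t^8$ and $z=t$, we have $\Ga^{(1)}=\Ga^{(3)}=\N$. Since $9\notin\langle5,6,7,8\rangle$, we have $2\notin\Delta$. So $(Y_2)$ fails, by the uniqueness in proposition \ref{order two}.
\item[(iii)] For $x=t^5+t^6$ and $z=t^6$, $(Y_1)$ holds, and so does $(Y_2)$ by Case I above. Here $k=1$ and $\gamma=4$, so $(Y_3)$ fails.
\end{itemize}
\end{exam}

\subsection{The classification and a consequence}

Let $2\leq a<b$ be coprime and $d=b-a$. We define
$$E=\{i\in\langle a,d\rangle\mid i>a\}\setminus\{jd\mid\min\{2j+3,4j-1\}<3a-b\}.$$
If $b<2a$, we also define
$$E_0=\{i\in E\mid i\text{ and }i+d\text{ belong to }\langle2a-b,\,a,\,b,\,2b-a\rangle\}.$$

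\begin{teo}\label{classification}
The singular plane branches that satisfy conjecture \ref{conj} are exactly those with a parametrization
$$x=t^a+\sum_{i\in E}x_it^i,\qquad y=\int t^{b-a}\,\dd x,$$
where $2\leq a<b$ are coprime and the coefficients are as follows.
\begin{itemize}
\item[(i)] If $b>2a$, the $x_i$ are arbitrary.
\item[(ii)] If $b<2a$, the $x_i$ with $i\in E_0$ are arbitrary. For each choice of them, exactly one choice of the $x_i$ with $i\in E\setminus E_0$ satisfies the conjecture. It is given by the recursion in the proof of proposition \ref{order two}.
\end{itemize}
\end{teo}
\begin{proof}
By propositions \ref{two pairs}, \ref{order one} and \ref{order three}, a branch satisfies $(Y_1)$ and $(Y_3)$ if and only if it has a parametrization of the displayed form. Here we also use that $(Y_1)$ implies $(Y_3)$ when $b>3a$, by Case I in the proof of theorem \ref{main}. By that theorem, it remains to impose $(Y_2)$. If $b>2a$, this is automatic, again by Case I.

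Let $b<2a$, so that $E_0=E\cap(a+\Delta)$. Prescribe $x_i$ for $i\in E_0$, and put $x_i=0$ for the other $i\in a+\Delta$. Proposition \ref{order two} gives a unique $x$ satisfying $(Y_2)$. We must show that $x_i=0$ for all $i>a$ outside $E$. If $\alpha\leq2$, then $\langle\alpha,a\rangle$ contains every integer greater than $a$, and all coefficients were prescribed. If $d=1$, then $E$ contains every integer greater than $a$.

Let $\alpha\geq3$ and $d\geq2$. By proposition \ref{order two} (ii), it suffices to show that $G=\{0\}\cup(E-a)$ is a monoid. If $jd\in a+\Lambda$, then $j\geq a$, and $jd$ is not removed in the definition of $E$. Therefore $G=\Lambda\cup\{\delta_j\mid jd\in E\}$. This set is stable under adding $a$ and $d$. If $id,jd\in E$, then $i+j\geq\gamma-3=a+\alpha-3\geq a$, and so
$$\delta_i+\delta_j=(i+j-a)d+(d-2)a\in\Lambda.\qedhere$$
\end{proof}

\begin{coro}\label{nine}
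Let $\Ga$ be the semigroup of a singular plane branch. Conjecture \ref{conj} holds for all plane branches with semigroup $\Ga$ if and only if $\Ga=\langle2,b\rangle$ or $\Ga$ is one of
$$\langle3,4\rangle,\ \langle3,5\rangle,\ \langle3,7\rangle,\ \langle3,8\rangle,\ \langle4,5\rangle,\ \langle4,7\rangle,\ \langle5,6\rangle,\ \langle5,7\rangle,\ \langle5,8\rangle.$$
\end{coro}
\begin{proof}
Branches of multiplicity two are toric. By proposition \ref{two pairs}, we can thus assume that $\Ga=\langle a,b\rangle$ with $a\geq3$.

For the normal parametrization with $x=t^a+t^i$, the series $by-axz$ has order $i+d$. So if $(Y_1)$ always holds, then $\Lambda$ contains every integer greater than $b$. Conversely, this property gives $y\in\K[[x,z]]$, and hence $(Y_1)$. The property means that $ad-a-d<a+d$, that is, $(a-2)(d-2)<4$. Equivalently, $d\leq2$ or $(a,b)$ is one of $(3,7)$, $(3,8)$, $(4,7)$, $(5,8)$.

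Let $b<2a$. By proposition \ref{order two}, $(Y_2)$ always holds if and only if $\Ga^{(2)}$ contains every integer greater than $a$. For $d=1$, $a+3\in\Ga^{(2)}$ forces $a+3\geq2(a-1)$. For $d=2$, $a+1\in\Ga^{(2)}$ forces $a+1\geq2(a-2)$. In both cases $a\leq5$, which leaves the nine semigroups of the list.

For the seven of them with $b<2a$, the semigroup $\Ga^{(2)}$ is, in the order of the list,
$$\langle2,3\rangle,\quad\N,\quad\langle3,4,5\rangle,\quad\N,\quad\langle4,5,6,7\rangle,\quad\langle3,5,7\rangle,\quad\langle2,5\rangle.$$
Each contains every integer greater than $a$. For the other two, $(Y_2)$ follows from $(Y_1)$. Finally, the nine values of $\gamma$ are $5,4,2,1,7,5,9,8,7$, and $kd>a$ forces $k$ to be at least $4,2,1,1,5,2,6,3,2$, respectively. So (\ref{bound}) holds in all nine cases, and theorem \ref{main} applies.
\end{proof}

\section{Higher Nash blowup of toric curves in prime characteristic}\label{s. prime}

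In this section $\K$ has characteristic $p>0$, and $\Ga$ is any numerical semigroup. Formula (\ref{toric}) no longer holds, since Yasuda proved that $Nash_{p^e-1}(X)\cong X$ for $e\gg0$ (\cite{Y1}). To correct it, we enumerate $\Ga$ by a particular $p$-ordering, in the sense of M. Bhargava (\cite{B}).

\begin{defi}
A finite set $B\subset\N$ is \textit{balanced} if, for every $h\geq1$, the numbers of elements of $B$ in any two classes modulo $p^h$ differ by at most one. We put $\beta_0=0$ and $B_n=\{\beta_0,\ldots,\beta_n\}$, where $\beta_n$ is the least element of $\Ga\setminus B_{n-1}$ such that $B_n$ is balanced.
\end{defi}

\begin{teo}\label{prime}
The sequence $(\beta_n)$ is well defined, and $Nash_n(X_\Ga)$ is the toric curve whose semigroup is generated by $\Ga$ and the differences
$$s-\beta,\quad\text{where }\beta\in B_n,\ s\in\Ga\setminus B_n,\text{ and }(B_n\setminus\{\beta\})\cup\{s\}\text{ is balanced}.$$
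All these differences are positive.
\end{teo}
\begin{proof}
Let $\nu_n(s)=\big(\binom s0,\ldots,\binom sn\big)\in\K^{n+1}$. For $B=\{e_0,\ldots,e_n\}$,
$$W(t^{e_0},\ldots,t^{e_n})=\det(\nu_n(e_i))\,t^{\sum e_i-\binom{n+1}2},$$
and the determinant is the class of the integer $\prod_{i<j}(e_j-e_i)/(j-i)$. The $p$-adic valuation of $\prod_{i<j}(e_j-e_i)$ is $\sum_{h\geq1}\sum_C\binom{|B\cap C|}2$, where $C$ runs through the classes modulo $p^h$. Each inner sum is minimal exactly when the numbers $|B\cap C|$ differ by at most one. Since $\{0,\ldots,n\}$ is balanced, $\nu_n(B)$ is a basis of $\K^{n+1}$ if and only if $B$ is balanced.

Let $B_n^*$ be the set of $s\in\Ga$ such that $\nu_n(s)$ is not in the span of the $\nu_n(r)$ with $r\in\Ga$, $r<s$. Since $\Ga$ contains $n+1$ consecutive integers, $\nu_n(B_n^*)$ is a basis. If $s\in\Ga\setminus B_n^*$, the expansion of $\nu_n(s)$ in this basis only involves elements $\beta<s$. It involves $\beta$ exactly when $(B_n^*\setminus\{\beta\})\cup\{s\}$ is balanced. Dropping the last coordinate shows that $B_{n-1}^*\subset B_n^*$. By the previous two sentences, the new element of $B_n^*$ is the least one that completes $B_{n-1}^*$ to a balanced set. Hence $B_n^*=B_n$, by induction.

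Take $h_l=t^{\beta_l}$ in lemma \ref{chart}. For $s\in\Ga\setminus B_n$, $c_l(t^s)$ is a constant times $t^{s-\beta_l}$. This constant is non-zero exactly when the exchange is balanced, and then $s>\beta_l$. The result follows.
\end{proof}

If every finite set is declared balanced, then $\beta_n=s_n$ and the statement becomes (\ref{toric}). We also obtain an analogue of Yasuda's criterion for non-singularity.

\begin{coro}
Let $\Ga\neq\N$. Then $Nash_n(X_\Ga)$ is non-singular if and only if $p\nmid n+1$ and $\beta_{n+1}=\beta_n+1$.
\end{coro}
\begin{proof}
Suppose that $p\nmid n+1$. For each $h$, the numbers $|B_n\cap C|$ take two values. Since $B_{n-1}$ and $B_{n+1}$ are balanced, the class of $\beta_n$ has the larger value and that of $\beta_{n+1}$ has the smaller one. So $B_{n-1}\cup\{\beta_{n+1}\}$ is balanced, and $\beta_{n+1}-\beta_n$ is a positive element of the semigroup of the blowup. This proves one implication.

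Conversely, if the blowup is non-singular, some $\beta\in B_n$ can be exchanged for $\beta+1\in\Ga\setminus B_n$. For each $h$, the class of $\beta$ then contains one more element of $B_n$ than that of $\beta+1$. Hence $p\nmid n+1$, and both $B_n\setminus\{\beta\}$ and $B_n\cup\{\beta+1\}$ are balanced. The greedy basis $B_{n-1}^*$ has the least sum among the balanced subsets of $\Ga$ with $n$ elements. Therefore $\beta\leq\beta_n<\beta_{n+1}\leq\beta+1$.
\end{proof}

\section{Counterexamples in higher embedding dimension}

We return to characteristic zero and show that both equivalences in theorem \ref{main} need the curve to be plane. Since $\Gan=\N$ for $n\gg0$, the conjecture fails at only finitely many orders for a given curve. This is the only restriction.

\begin{teo}\label{failure}
For every finite set $F$ of positive integers, there is a formal curve for which $(Y_n)$ fails if and only if $n\in F$.
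\end{teo}
\begin{proof}
If $F$ is empty, take a toric curve. Otherwise let $N=2+\max F$ and $e_N=2$. For $i=N-1,\ldots,0$, define
$$e_i=\begin{cases}e_{i+1}&\text{if }i\in F,\\ e_{i+1}+\cdots+e_N&\text{if }i\notin F.\end{cases}$$
The numbers $e_0\geq\cdots\geq e_N$ are even. Put $s_i=e_0+\cdots+e_{i-1}$ for $i\leq N+1$. Given $\ep_1,\ldots,\ep_N\in\K$, let $f_i=t^{s_i}+\ep_it^{s_i+1}$ and
$$R=\K+\K f_1+\cdots+\K f_N+t^{s_{N+1}}\K[[t]].$$
This is a ring because $s_{N+1}=2s_1$. Its semigroup consists of $s_0,\ldots,s_N$ and all integers from $s_{N+1}$ on.

If $n>N$, then $\Gan=\N$ and $(Y_n)$ holds. Let $1\leq n\leq N$ and $n\notin F$. Then $\Gan$ contains every integer from $s_{N+1}-s_n\leq2e_n$ on. By proposition \ref{generators} (iii), it agrees with $v(R_n)$ below $2e_n$. So $(Y_n)$ holds.

Now let $n\in F$, so that $n+2\leq N$. The odd elements of $\Gan$ exceed $s_{N+1}-s_n\geq2e_n+2$. The series $c_{n+2,n}$ and $c_{n+1,n}^2$ both have order $2e_n$. Their leading terms cancel in $c_{n+2,n}-\lambda c_{n+1,n}^2$, for a constant $\lambda$ independent of the $\ep_i$. The coefficient of $t^{2e_n+1}$ in this difference is a polynomial $P_n$ in the $\ep_i$.

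The variable $\ep_{n+2}$ enters only through the summand $\ep_{n+2}\,c_n(t^{s_{n+2}+1})$ of $c_{n+2,n}$. By (\ref{vandermonde}), $c_n(t^{s_{n+2}+1})$ has order exactly $2e_n+1$. So $P_n\neq0$. Choose the $\ep_i$ outside the zero set of $\prod_{n\in F}P_n$. Then $2e_n+1\in v(R_n)\setminus\Gan$ for every $n\in F$.
\end{proof}

\begin{exam}
A curve can satisfy the conjecture and have a non-toric Nash blowup. The plane branch $A=\K[[t^3,t^7+t^8]]$ is not toric (\cite{Z1,Z2}), and it satisfies the conjecture by corollary \ref{nine}. It contains $t^{12}\K[[t]]$. Let $x=t^{12}$ and
$$R=\{f\in\K[[t]]\mid\dd f/\dd x\in A\}.$$
Then $t^{24}\K[[t]]\subset R\subset\K+t^{12}\K[[t]]$, so $R$ is a ring. Its semigroup is $\Ga=\{0\}\cup(12+\langle3,7\rangle)$. Thus $\Ga^{(1)}=\langle3,7\rangle$ and $\Ga^{(n+1)}=\langle3,7\rangle^{(n)}$.

Computed with respect to $x$, the Wronskian of $1,h_0,\ldots,h_n$ is that of $h_0',\ldots,h_n'$. Moreover, the $c_{m,0}$ have order at least $12$, so they lie in $A$. Proposition \ref{generators} (ii) gives $R_1=A$ and $R_{n+1}=A_n$ for $n\geq1$. Therefore $X=\Spec R$ satisfies conjecture \ref{conj}, while $Nash_1(X)=\Spec A$ is not toric.
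\end{exam}

\begin{thebibliography}{CDG}
\bibitem[AN]{AN} A. Ara\'ujo, O. Neto, \textit{Moduli of Legendrian curves}, arXiv:0910.5623.
\bibitem[B]{B} M. Bhargava, \textit{$P$-orderings and polynomial functions on arbitrary subsets of Dedekind rings}, J. Reine Angew. Math. 490 (1997), 101--127.
\bibitem[CDG]{CDG} E. Ch\'avez-Mart\'inez, D. Duarte, A. Giles Flores, \textit{A higher-order tangent map and a conjecture on the higher Nash blowup of curves}, arXiv:1803.04595.
\bibitem[DJN]{DJN} D. Duarte, J. Jeffries, L. N\'u\~nez-Betancourt, \textit{Nash blowups of toric varieties in prime characteristic}, arXiv:2208.05599.
\bibitem[DN]{DN} D. Duarte, L. N\'u\~nez-Betancourt, \textit{Higher Nash blowups of normal toric varieties in prime characteristic}, arXiv:2002.07081.
\bibitem[OZ]{OZ} A. Oneto, E. Zatini, \textit{Remarks on Nash blowing-up}, Rend. Sem. Mat. Univ. Politec. Torino 49 (1991), 71--82.
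\bibitem[S]{S} K. Saito, \textit{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. 14 (1971), 123--142.
\bibitem[Y1]{Y1} T. Yasuda, \textit{Higher Nash blowups}, Compos. Math. 143 (2007), 1493--1510.
\bibitem[Y2]{Y2} T. Yasuda, \textit{Flag higher Nash blowups}, Comm. Algebra 37 (2009), 1001--1015.
\bibitem[Z1]{Z1} O. Zariski, \textit{Characterization of plane algebroid curves whose module of differentials has maximum torsion}, Proc. Nat. Acad. Sci. U.S.A. 56 (1966), 781--786.
\bibitem[Z2]{Z2} O. Zariski, \textit{The moduli problem for plane branches}, University Lecture Series 39, Amer. Math. Soc., 2006.
\end{thebibliography}

\end{document}
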